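\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Pc}{\widehat{P}}
\newcommand{\pc}{\widehat{\pi}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Approximating Markov chains and $V$-geometric ergodicity via the method of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a Markov kernel $P$ and sub-Markov approximations $\Pc_k$ of $P$ which share a drift inequality for a function $V\geq1$. Herv\'e and Ledoux proved that a rate of $V$-geometric ergodicity passes from $P$ to $\Pc_k$, and from $\Pc_k$ to $P$, with explicit constants, once $\Pc_k-P$ is small in a weak norm. They applied the Keller--Liverani theorem to the adjoint operators. We give a short self-contained proof. One elementary inequality keeps the spectrum off a fixed circle along the whole segment joining the two kernels, and Cauchy's formula then gives the rate. Both theorems are recovered with their thresholds, constants and total variation bounds. No assumption is needed on the rank, on the essential spectral radius, or on the ergodicity of the kernel to which the rate is transferred.
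\end{abstract}

%=====================
\section{Introduction}
%=====================

Fix a measurable space $(\X,\cX)$ and a measurable function $V:\X\to[1,+\infty)$. Denote by $\cB_0$ and $\cB_1$ the Banach spaces of measurable functions $f:\X\to\C$ defined by the norms
$$\|f\|_0:=\sup_{x\in\X}|f(x)|,\qquad \|f\|_1:=\sup_{x\in\X}\frac{|f(x)|}{V(x)}.$$
The operator norm on $\cB_1$ is also written $\|\cdot\|_1$, and the operator norm from $\cB_0$ to $\cB_1$ is written $\|\cdot\|_{0,1}$. We are given a Markov kernel $P$ with an invariant probability measure $\pi$ such that $\pi(V)<\infty$. We are also given nonnegative sub-Markov kernels $\Pc_k$, $k\geq1$. Each of them comes with an invariant positive measure $\pc_k$ and a nonnegative function $\phi_k\in\cB_0$ such that $\pc_k(V)<\infty$, $\Pc_k\phi_k=\phi_k$ and $\pc_k(\phi_k)=1$. All these kernels obey the same drift inequality: for some $\delta\in(0,1)$ and $L>0$,
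\begin{equation}\label{UWD}
PV\leq\delta V+L\,1_\X\qquad\text{and}\qquad\forall k\geq1,\quad \Pc_kV\leq\delta V+L\,1_\X.\tag{UWD}
\end{equation}
The approximation error is measured by
$$\Delta_k:=\|\Pc_k-P\|_{0,1}.$$
The guiding example is the truncation of an infinite stochastic matrix, where typically $\Delta_k\to0$ although $\|\Pc_k-P\|_1$ does not tend to $0$.

We call $P$ \emph{$V$-geometrically ergodic with rate $\rho\in(0,1)$} when $\|P^m-\pi(\cdot)1_\X\|_1=O(\rho^m)$. The definition for $\Pc_k$ is the same, with $\pc_k(\cdot)\phi_k$ as the limit. Herv\'e and Ledoux \cite{HL14} raised two questions.
\begin{enumerate}[(Q1)]
\item \emph{If $P$ is $V$-geometrically ergodic, what explicit rate and constant follow for $\Pc_k$, and how far is $\pc_k$ from $\pi$ in total variation?}
\item \emph{If $\Pc_k$ is $V$-geometrically ergodic, what explicit rate and constant follow for $P$, and what total variation bound do they give?}
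\end{enumerate}
Their answers, \cite[Th.~3.1 and Th.~4.1]{HL14}, are the main results of that paper. They rest on the Keller--Liverani theorem \cite{KL99}, in the quantitative form of \cite[Prop.~3.1]{Liv01}. Written out in full, this route needs a Doeblin--Fortet inequality on the dual of $\cB_1$, a resolvent estimate which alternates between two norms and uses two iteration lengths, and a control of the essential spectral radius $r_{ess}(P)$. The second kernel is assumed to be ergodic beforehand, and removing this assumption takes a further rank-stability theorem with its own threshold.

Our purpose is to prove the two theorems directly. Let $K$ be the kernel whose rate is known and let $Q$ be the other one. We use two observations.
\begin{enumerate}[(i)]
\item \emph{If $T$ satisfies the drift inequality and $\|T-K\|_{0,1}$ is small, then $(T-K)T^n$ is small in the operator norm of $\cB_1$ for large $n$. This bounds $zI-T$ from below on a circle $|z|=r$.}
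\item \emph{Both conditions on $T$ are convex. So the same lower bound holds along the segment from $K$ to $Q$, which is a continuous path for the operator norm of $\cB_1$.}
\end{enumerate}
Hence no spectrum crosses the circle along the segment. Outside the circle, $Q$ therefore has a single simple eigenvalue, as $K$ does, and Cauchy's formula gives the rate $r$.

The preliminary estimates are in Section~\ref{sec-prelim} and the above argument is in Section~\ref{sec-transfer}. The two theorems of \cite{HL14} are read off, under fewer hypotheses, in Sections~\ref{sec-Q1} and~\ref{sec-Q2}. Section~\ref{sec-ess}, which is not needed for them, contains a short proof of the bound on $r_{ess}(P)$ from \cite[Th.~5.2]{HL14}. The only result of spectral theory used for (Q1) and (Q2) is Riesz's theorem \cite[Th.~III.6.17]{Kato}: \emph{if a positively oriented circle $\Gamma$ does not meet the spectrum of a bounded operator $T$ on a Banach space, then $\frac{1}{2i\pi}\oint_\Gamma(zI-T)^{-1}dz$ is a projection.}

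We now describe the earlier work on which the proof draws. The idea of asking that $(T-K)T$ be small, when $T-K$ is not, goes back to Brakhage \cite{Bra60} and Anselone \cite{Ans71}. The closest arguments are the proof in \cite{KL99} and its streamlined versions in \cite{Liv03,DKL21}, which build approximate inverses from a truncated Neumann series. Our use of~(i) is a transposed form of that device, and Lemma~\ref{lem-key} is a counterpart for functions of the dual Doeblin--Fortet inequality of \cite{FHL13}. The method of continuity \cite[Th.~5.2]{GT} and the constancy of the rank along a path of projections \cite{Kato} are classical; see \cite{Nis26} for a recent use of the segment with perturbations that are small in norm. The simplification comes from combining (i) with~(ii). In the Keller--Liverani approach, invertibility and the stability of the rank each require their own argument beyond a one-sided bound. Here the one-sided bound gives both, and it is proved in a single norm with a single iteration length.

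Other direct methods lead to different statements. Galatolo, Nisoli and Saussol \cite{GNS15} obtain a rate as the leading eigenvalue of a $2\times2$ matrix, assuming that a power of the approximating operator contracts the measures of mass zero in the weak norm. The spectral enclosures of \cite{BNT25,Nis26} for weak perturbations start from a bound on the resolvent in the weak norm. Neither input is among the hypotheses of \cite{HL14}. Finally, the total variation bounds follow from the usual telescoping argument, for which we refer to \cite{Liv01,Mit05,HL14,RS18}.

%=====================
\section{Notations and preliminary estimates}\label{sec-prelim}
%=====================

We write $\sigma(T)$ for the spectrum of $T$ on $\cB_1$, and $\|\mu\|_{TV}:=\sup_{\|f\|_0\leq1}|\mu(f)|$. By convention $\Delta|\ln\Delta|=0$ for $\Delta=0$. Set
$$b:=\frac{L}{1-\delta},$$
and let $\cD$ be the convex set of nonnegative sub-Markov kernels $T$ such that $TV\leq\delta V+L\,1_\X$. To treat $P$ and $\Pc_k$ together, call $K\in\cD$ \emph{admissible} if it is given with a $K$-invariant positive measure $\pi_K$ and a nonnegative $\phi_K\in\cB_0$ such that
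$$\pi_K(V)<\infty,\qquad K\phi_K=\phi_K,\qquad\pi_K(\phi_K)=1.$$
Then $\Pi_K:=\pi_K(\cdot)\phi_K$ is a rank-one projection on $\cB_1$ and $K\Pi_K=\Pi_KK=\Pi_K$. The kernels $P$ (with $\phi_P=1_\X$) and $\Pc_k$ are admissible. As before, $K$ is $V$-geometrically ergodic with rate $\rho$ if $\|K^m-\Pi_K\|_1\leq C\rho^m$ for some $C$ and all $m\geq0$.

Integrating the drift inequality against $\pi_K$ gives
\begin{equation}\label{moment}
\pi_K(V)\leq b\,\pi_K(1_\X),
\end{equation}
so that $b\geq1$. Iterating the drift inequality gives, for every $T\in\cD$ and $j\geq0$,
\begin{equation}\label{iterates}
T^jV\leq\delta^jV+b\,(1-\delta^j)1_\X\leq b\,V,\qquad\text{hence}\qquad\|T^j\|_1\leq b.
\end{equation}

The following proposition turns a rate of convergence into a total variation bound.

\begin{pro}\label{pro-TV}
Let $K$ and $Q$ be admissible, and set $\Delta:=\|Q-K\|_{0,1}$ and $\mu:=\pi_K/\pi_K(1_\X)$. Assume that $\|Q^m-\Pi_Q\|_1\leq c\,r^{m+1}$ for all $m\geq0$, with $r\in(0,1)$. Then
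$$\|\mu-\mu(\phi_Q)\,\pi_Q\|_{TV}\leq b\left(c+\frac{|\ln\Delta|}{\ln r^{-1}}\right)\Delta.$$
\end{pro}

\begin{proof}
Let $\|f\|_0\leq1$ and $m\geq0$. Since $\mu$ is $K$-invariant,
$$\mu(f)-\mu(\phi_Q)\pi_Q(f)=\sum_{j=0}^{m-1}\mu\big((K-Q)Q^jf\big)+\mu\big((Q^m-\Pi_Q)f\big).$$
We have $\|Q^jf\|_0\leq1$, $\|f\|_1\leq1$, and $\mu(V)\leq b$ by (\ref{moment}). So the right-hand side has modulus at most $b\,(m\Delta+c\,r^{m+1})$. If $\Delta>0$, take the least $m\geq0$ such that $r^{m+1}\leq\Delta$; it satisfies $m\leq|\ln\Delta|/\ln r^{-1}$. If $\Delta=0$, let $m\to+\infty$.
\end{proof}

The weak norm enters the transfer of rates only through the next lemma.

\begin{lem}\label{lem-key}
For all $K,T\in\cD$ and $n\geq0$,
$$\|(T-K)T^n\|_1\leq b\,\big(2\delta^n+\|T-K\|_{0,1}\big).$$
\end{lem}

\begin{proof}
Let $\|f\|_1\leq1$. By (\ref{iterates}), the function $u:=T^nf/(\delta^nV+b)$ satisfies $|u|\leq1$. Apply $T-K$ to $T^nf=\delta^n\,uV+b\,u$. The first term contributes at most $\delta^n\|T-K\|_1\leq2b\,\delta^n$ to the norm, and the second at most $b\,\|T-K\|_{0,1}$.
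\end{proof}

%=====================
\section{From $K$ to $Q$: transfer of $V$-geometric ergodicity}\label{sec-transfer}
%=====================

Let $K$ be admissible and $V$-geometrically ergodic with rate $\rho$ and constant $C$. For $|z|>\rho$ and $z\neq1$ we have
\begin{equation}\label{resolvent}
(zI-K)^{-1}=\frac{\Pi_K}{z-1}+\sum_{m\geq0}\frac{K^m-\Pi_K}{z^{m+1}},
\end{equation}
as one sees by multiplying the right-hand side by $zI-K$. For $r\in(\rho,1)$, define
$$h(r,K):=\max_{|z|=r}\|(zI-K)^{-1}\|_1.$$
From $(rI-K)^{-1}\phi_K=\phi_K/(r-1)$ and from (\ref{resolvent}) we get
\begin{equation}\label{h-bounds}
\frac{1}{1-r}\ \leq\ h(r,K)\ \leq\ \frac{\|\Pi_K\|_1}{1-r}+\frac{C}{r-\rho}.
\end{equation}

\subsection{The transfer theorem}

\begin{theo}\label{th-transfer}
Let $K$ and $Q$ be admissible, with $K$ $V$-geometrically ergodic with rate $\rho$. Let $r\in(\rho,1)$ and $h\geq h(r,K)$. Assume that, for some integer $n\geq1$,
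\begin{equation}\label{test}
2\delta^n+\|Q-K\|_{0,1}\leq\frac{r^n}{2bh},
\end{equation}
and set $M:=4bh\,r^{-n}$. Then $zI-Q$ is invertible with $\|(zI-Q)^{-1}\|_1\leq M$ for $|z|=r$, and
\begin{equation}\label{rate}
\forall m\geq0,\qquad\|Q^m-\Pi_Q\|_1\leq M\,r^{m+1}.
\end{equation}
\end{theo}

If $r>\delta$, we can fix $n$ with $2\delta^n<r^n/(2bh)$. Condition (\ref{test}) then holds as soon as $\|Q-K\|_{0,1}$ is small enough.

\begin{proof}
For $t\in[0,1]$, set $Q_t:=(1-t)K+tQ$. Then $Q_t\in\cD$ and $\|Q_t-K\|_{0,1}\leq\|Q-K\|_{0,1}$. (The kernel $Q_t$ need not be admissible.)

\smallskip\noindent\emph{Step 1: a lower bound along the segment.} We claim that
\begin{equation}\label{apriori}
\|f\|_1\leq M\,\|(zI-Q_t)f\|_1\qquad\text{for all }f\in\cB_1,\ |z|=r,\ t\in[0,1].
\end{equation}
With $T:=Q_t$ and $g:=(zI-T)f$, we have
$$z^nf=\sum_{j=0}^{n-1}z^{n-1-j}\,T^jg+T^nf,\qquad(zI-K)T^nf=T^ng+(T-K)T^nf.$$
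Lemma~\ref{lem-key} and (\ref{test}) give $\|(T-K)T^n\|_1\leq r^n/(2h)$. Using (\ref{iterates}), and $(1-r)^{-1}\leq h$ from (\ref{h-bounds}), we obtain
$$r^n\|f\|_1\leq\frac{b}{1-r}\|g\|_1+h\Big(b\,\|g\|_1+\frac{r^n}{2h}\|f\|_1\Big)\leq2bh\,\|g\|_1+\frac{r^n}{2}\|f\|_1,$$
which proves (\ref{apriori}).

\smallskip\noindent\emph{Step 2: from $t=0$ to $t=1$.} Let $|z|=r$. If $zI-Q_t$ is invertible, its inverse $R_t(z)$ has norm at most $M$ by (\ref{apriori}). As $\|Q_s-Q_t\|_1\leq2b|s-t|$, a Neumann series then inverts $zI-Q_s$ for $|s-t|<1/(2bM)$. Starting from $Q_0=K$, we reach every $t\in[0,1]$ in finitely many steps. By Riesz's theorem, the operators
$$E_t:=I-\frac{1}{2i\pi}\oint_{|z|=r}R_t(z)\,dz$$
are projections. The identity $R_s(z)-R_t(z)=R_s(z)(Q_s-Q_t)R_t(z)$ gives $\|E_s-E_t\|_1\leq2bM^2|s-t|$. Two projections at distance less than $1$ have equal rank, because each is injective on the range of the other. So the rank of $E_t$ is constant. Integrating (\ref{resolvent}) term by term gives $E_0=\Pi_K$. Hence $E_1$ has rank one.

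\smallskip\noindent\emph{Step 3: Cauchy's formula.} We have $R_1(z)\phi_Q=\phi_Q/(z-1)$ and $\pi_Q\circ R_1(z)=\pi_Q/(z-1)$. Since $r<1$, it follows that $E_1\phi_Q=\phi_Q$ and $\pi_Q\circ E_1=\pi_Q$. Thus $E_1f$ is a multiple of $\phi_Q$ for every $f$, and applying $\pi_Q$ shows that $E_1=\Pi_Q$. Finally, $(z^mI-Q^m)R_1(z)$ is a polynomial in $z$, so its integral over the circle vanishes. Therefore
$$Q^m-\Pi_Q=Q^m(I-E_1)=\frac{1}{2i\pi}\oint_{|z|=r}z^mR_1(z)\,dz,$$
and (\ref{rate}) follows from $\|R_1(z)\|_1\leq M$.
\end{proof}

\subsection{Comparison with Liverani's constants}

The theorems of \cite{HL14} are stated with constants taken from \cite{Liv01}. We recall them and check that Theorem~\ref{th-transfer} covers them. From now on, fix
$$\alpha\in[\delta,1)\qquad\text{and set}\qquad B:=\frac{L}{1-\alpha}.$$
The choice in \cite{HL14} is $\alpha=\hat\alpha:=\max(r_{ess}(P),\delta)$; here $\alpha=\delta$ is always allowed. Let $K$ be admissible and $V$-geometrically ergodic with rate $\rho$, and let $(r,\vartheta)\in(0,1)^2$ satisfy
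\begin{equation}\label{r-theta}
\max(\alpha,\rho)+\vartheta<r<1-\vartheta.
\end{equation}
Define
\begin{gather*}
H:=\sup\big\{\|(zI-K)^{-1}\|_1\ :\ |z|>r,\ d(z,\sigma(K))>\vartheta\big\},\\
n_1:=\left\lfloor\frac{\ln2}{\ln(r/\alpha)}\right\rfloor+1,\qquad
n_2:=\left\lfloor\frac{\ln\big(8B(B+3)\,r^{-n_1}H\big)}{\ln(r/\alpha)}\right\rfloor+1,\\
\varepsilon_1\equiv\varepsilon_1(r,\vartheta,K):=\frac{r^{n_1+n_2}}{8B\big(HB+(1-r)^{-1}\big)},\qquad
c(r,\vartheta,K):=\frac{4(B+1)}{r^{n_1}(1-r)}+\frac{1}{2\varepsilon_1}.
\end{gather*}
The supremum $H$ is finite by (\ref{resolvent}), since $1\in\sigma(K)$.

\begin{cor}\label{cor-constants}
If $Q$ is admissible and $\|Q-K\|_{0,1}\leq\varepsilon_1(r,\vartheta,K)$, then
$$\forall m\geq0,\qquad\|Q^m-\Pi_Q\|_1\leq\frac{r^{m+1}}{2\varepsilon_1}\leq c(r,\vartheta,K)\,r^{m+1}.$$
\end{cor}

\begin{proof}
By (\ref{resolvent}), $\sigma(K)\subset\{|z|\leq\rho\}\cup\{1\}$. By (\ref{r-theta}), the set defining $H$ therefore contains the annulus $r<|z|<1-\vartheta$, and $H\geq h(r,K)>1$ by continuity. Since $B\geq b\geq1$, the integers $n_1,n_2$ are positive, and the definitions give
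$$\delta^{n_2}\leq\alpha^{n_2}\leq\frac{r^{n_2}}{8bH},\qquad\varepsilon_1\leq\frac{r^{n_2}}{8bH}.$$
So (\ref{test}) holds with $h:=H$ and $n:=n_2$, and $M=4bH\,r^{-n_2}\leq1/(2\varepsilon_1)$.
\end{proof}

%=====================
\section{From $P$ to $\Pc_k$: answer to (Q1)}\label{sec-Q1}
%=====================

\begin{theo}\label{th-Q1}
Assume \emph{(\ref{UWD})}, and let $P$ be $V$-geometrically ergodic with rate $\rho$. Take $(r,\vartheta)\in(0,1)^2$ with $\max(\alpha,\rho)+\vartheta<r<1-\vartheta$, and set $c:=c(r,\vartheta,P)$. Then every $k$ such that $\Delta_k\leq\varepsilon_1(r,\vartheta,P)$ satisfies
\begin{gather}
\forall m\geq0,\qquad\|\Pc_k^{\,m}-\pc_k(\cdot)\phi_k\|_1\leq c\,r^{m+1},\label{Q1-rate}\\
\|\pc_k-\pi\|_{TV}\leq\pc_k(1_\X)\,|1-\pi(\phi_k)|+\frac{L}{1-\delta}\left(c+\frac{|\ln\Delta_k|}{\ln r^{-1}}\right)\Delta_k.\label{Q1-TV}
\end{gather}
\end{theo}

With $\alpha=\hat\alpha$, this contains \cite[Th.~3.1]{HL14}. That statement also assumes that $\Pc_k$ has finite rank and is $V$-geometrically ergodic with a rate below $1-\vartheta$. Its total variation bound is (\ref{Q1-TV}) with the larger quantities $2c$ and $(1+b)|\ln\Delta_k|$ in place of $c$ and $|\ln\Delta_k|$.

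\begin{proof}
Take $K:=P$ and $Q:=\Pc_k$. Corollary~\ref{cor-constants} gives (\ref{Q1-rate}). Proposition~\ref{pro-TV}, in which $\mu=\pi$, then bounds $\|\pi-\pi(\phi_k)\pc_k\|_{TV}$ by the second term of (\ref{Q1-TV}). The first term equals $\|\pc_k-\pi(\phi_k)\pc_k\|_{TV}$.
\end{proof}

%=====================
\section{From $\Pc_k$ to $P$: answer to (Q2)}\label{sec-Q2}
%=====================

\begin{theo}\label{th-Q2}
Assume \emph{(\ref{UWD})}, and let $k$ be such that $\Pc_k$ is $V$-geometrically ergodic with rate $\rho_k$. Take $(r_k,\vartheta)\in(0,1)^2$ with $\max(\alpha,\rho_k)+\vartheta<r_k<1-\vartheta$, and set $c_k:=c(r_k,\vartheta,\Pc_k)$. If $\Delta_k\leq\varepsilon_1(r_k,\vartheta,\Pc_k)$, then
\begin{gather}
\forall m\geq0,\qquad\|P^m-\pi(\cdot)1_\X\|_1\leq c_k\,r_k^{\,m+1},\label{Q2-rate}\\
\forall j\geq1,\qquad\|\pc_j-\pi\|_{TV}\leq|1-\pc_j(1_\X)|+\frac{L}{1-\delta}\left(c_k+\frac{|\ln\Delta_j|}{\ln r_k^{-1}}\right)\Delta_j.\label{Q2-TV}
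\end{gather}
\end{theo}

With $\alpha=\hat\alpha$, this contains \cite[Th.~4.1]{HL14}, and the total variation bound is improved in the same way as above. That statement also assumes that $P$ is $V$-geometrically ergodic with a rate $\rho$ such that $3\vartheta<1-\max(\hat\alpha,\rho)$. Here the ergodicity of $P$ is part of the conclusion.

\begin{proof}
Corollary~\ref{cor-constants} with $K:=\Pc_k$ and $Q:=P$ gives (\ref{Q2-rate}). Now apply Proposition~\ref{pro-TV} with $K:=\Pc_j$ and $Q:=P$, so that $\mu=\pc_j/\pc_j(1_\X)$ and $\mu(\phi_Q)=1$. It bounds $\|\mu-\pi\|_{TV}$ by the second term of (\ref{Q2-TV}). The first term equals $\|\pc_j-\mu\|_{TV}$.
\end{proof}

\begin{rem}
In this direction the threshold depends on $k$, so one wants to know that it can be met (compare \cite[Sect.~7]{HL14}). For Condition (\ref{test}) this follows from Theorem~\ref{th-transfer} itself. Suppose that $\Delta_k\to0$ and that $P$ is $V$-geometrically ergodic with rate $\rho$, and let $\max(\delta,\rho)<r'<r<1$. Apply Theorem~\ref{th-transfer} with $K:=P$ at the radii $r'$ and $r$. For large $k$, it shows that $\Pc_k$ has rate $r'$ and that $h(r,\Pc_k)\leq M$, with $M$ independent of $k$. Fix $n$ with $2\delta^n<r^n/(2bM)$. Then (\ref{test}) holds with $K:=\Pc_k$, $Q:=P$ and $h:=M$ for all large $k$.
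\end{rem}

%=====================
\section{Complements on the essential spectral radius}\label{sec-ess}
%=====================

Recall that $r_{ess}(P):=\lim_n(\inf_F\|P^n-F\|_1)^{1/n}$, where $F$ runs over the compact operators on $\cB_1$. A power-bounded Markov kernel is quasi-compact when $r_{ess}(P)<1$.

\begin{rem}
In the setting of \cite{HL14}, the $\Pc_k$ have finite rank and $\Delta_k\to0$. One then always has $\hat\alpha=\delta$. Indeed $\Pc_kP^n$ has finite rank, and $\|P^{n+1}-\Pc_kP^n\|_1\leq b\,(2\delta^n+\Delta_k)$ by Lemma~\ref{lem-key}. Letting $k$ and then $n$ tend to infinity gives $r_{ess}(P)\leq\delta$. This can also be deduced from \cite[Prop.~5.4]{HL14}.
\end{rem}

Under a minorization condition, \cite[Th.~5.2]{HL14} gives the bound below. It is proved there by means of a positive eigenvector of an adjoint operator. Adding a constant to $V$ is enough. This change of weight is known: see Hairer and Mattingly \cite{HM11} and, for the residual kernel, the later work \cite{HL25} of Herv\'e and Ledoux.

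\begin{theo}
Let $P$ be any Markov kernel. Suppose that there are $S\in\cX$, a nonzero positive measure $\nu$, $\delta\in(0,1)$ and $L>0$ such that
$$PV\leq\delta V+L\,1_S\qquad\text{and}\qquad\forall x\in S,\quad P(x,\cdot)\geq\nu.$$
Then $P$ is power-bounded and quasi-compact on $\cB_1$, and with $\tau:=\max(0,L-\nu(V))$,
$$r_{ess}(P)\leq\lambda:=\frac{\delta\,\nu(1_\X)+\tau}{\nu(1_\X)+\tau}.$$
\end{theo}

\begin{proof}
Iterating the drift inequality gives $P^nV\leq(1+b)V$, so $P$ is power-bounded. The set $S$ is not empty, for otherwise $1\leq P^nV\leq\delta^nV$ for all $n$. Hence $\nu(V)<\infty$. The kernel $R:=P-\nu(\cdot)1_S$ is nonnegative. Put $d:=\tau/\nu(1_\X)$ and $W:=V+d$, so that $\lambda=(\delta+d)/(1+d)<1$. Since $V\geq1$,
$$RW\leq\delta V+d+\big(L-\nu(V)-\tau\big)1_S\leq\delta V+d\leq\lambda W.$$
As $V\leq W\leq(1+d)V$, we get $\|R^n\|_1\leq(1+d)\lambda^n$. The operator $P^n-R^n$ has finite rank because $P-R$ does, so $r_{ess}(P)\leq\lambda$.
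\end{proof}

%=====================
\section{Conclusion}
%=====================

Questions (Q1) and (Q2) are both settled by Condition (\ref{test}). To check it, one needs the drift constants $(\delta,L)$, the error $\Delta_k$, and a bound for the resolvent of the known kernel on one circle, which (\ref{h-bounds}) supplies from its rate and constant. The parameter $\vartheta$, the second iteration length and $r_{ess}(P)$ served only to compare our statements with those of \cite{HL14}. Our argument does not replace the whole Keller--Liverani theorem, which also estimates the difference of the two resolvents in the weak norm. That estimate is not needed to transfer $V$-geometric ergodicity.

\end{document}
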